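\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\CC{\mathbb{C}}\def\T{\mathbb{T}}
\def\Gc{\mathcal{G}}\def\Hc{\mathcal{H}}\def\Pc{\mathcal{P}}\def\Fc{\mathcal{F}}
\def\eb{\bar e}\def\Gt{\tilde\Gamma}
\def\Area{\operatorname{Area}}\def\exc{\operatorname{exc}}\def\rot{\operatorname{rot}}

\begin{document}

\title{Positive networks on a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 05C10. Secondary: 14P25, 14H70, 82B20.}
\keywords{Dimer model, move-reduced graphs, Harnack curves, spectral transform, total positivity.}

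\begin{abstract}
We classify positively weighted bipartite graphs on a torus, with Newton polygon of positive area, up to local moves and reductions. The classes correspond to Harnack curves equipped with a parabolic line bundle. We show that the spectral transform of every move-reduced graph is a bijection onto an explicit set of line bundles glued at infinity, and we determine the closure order on the resulting strata. These are toric analogs of Postnikov's theorems on the totally nonnegative Grassmannian and its positroid cells.
\end{abstract}

\maketitle

\section*{Introduction}

Consider a finite bipartite graph $\Gamma$ drawn on $\T=\R^2/\Z^2$, with a positive weight on each edge. The homology classes of its perfect matchings span a lattice polygon $N$, defined up to translation. We call the weighted graph a \emph{network} if $N$ has positive area. Two networks are \emph{equivalent} if they are related by isotopies, gauge transformations, and the following local transformations and their inverses: the spider move (M1), contraction of a bivalent vertex (M2), merging two parallel edges and adding their weights (R1), removal of a leaf with its neighbor (R2), and removal of an isolated edge (R3). The first two are called \emph{moves} and the last three \emph{reductions}. For networks in a disk, Postnikov~\cite{Pos} identified the set of equivalence classes with the totally nonnegative Grassmannian. We identify the corresponding set $\Gc$ for the torus, together with its stratification.

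There are three main results, stated precisely in Section~\ref{sec:main}. The first (Theorem~\ref{thm:param}) concerns a single \emph{move-reduced} graph, that is, a graph which no sequence of moves turns into one admitting a reduction. Its weights are in bijection with Harnack curves carrying a line bundle whose fibers are glued along certain groups of points at infinity. For minimal graphs nothing is glued, and this is the spectral transform of Kenyon--Okounkov~\cite{KO}. The second result (Theorem~\ref{thm:equiv}) concerns arbitrary networks. The cokernel of the Kasteleyn matrix, with one filtration for each side of $N$, is a complete invariant of equivalence, and its possible values have an intrinsic description. The third result (Theorem~\ref{thm:order}) says which strata of $\Gc$ are reached from a given one when edge weights tend to zero. The answer is an explicit order on decorated polygons, which replaces Postnikov's circular Bruhat order.

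Galashin and George~\cite{GG} proposed the study of a toric analog of the totally nonnegative Grassmannian and its positroid stratification, and asked which spectral data arise when edge weights degenerate. They took the first step by classifying unweighted move-reduced graphs. The problem is raised again in~\cite{Geo}. Our results answer it for all degenerations in which the polygon keeps positive area.

\section{Main results}\label{sec:main}

From now on, a \emph{graph} is the underlying graph of a network. The sides $e$ of $N$ are oriented counterclockwise and viewed as vectors. We write $|e|$ for the integer length, $\eb:=e/|e|$, and $\nu_e(m):=\det(\eb,m)$ for $m\in\Z^2$. Let $R:=\R[x_1^{\pm1},x_2^{\pm1}]$, with monomials $x^m$.

\subsection{Types}

\begin{definition}
A \emph{type} $\tau=(N,C)$ is a lattice polygon $N$ of positive area, up to translation, with a nonempty set $C_e=C_e+|e|\subset\Z$ of \emph{cuts} for each side $e$. We identify $(C_e)$ with $(C_e+\delta_e)$ whenever the integers $\delta_e$ sum to zero.
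\end{definition}

The gaps between consecutive cuts, read downward, form a cyclic composition $\alpha^e$ of $|e|$. Let $\rot(\alpha^e)$ be the least period of $C_e$. Choose a cut $c_e$ from which the sequence of gaps is lexicographically maximal, and let $\mu$ be the residue of $\sum_e(c_e+1)$ modulo $\gcd_e\rot(\alpha^e)$. Since $c_e$ is unique modulo $\rot(\alpha^e)$, a type is the same as a triple $(N,\alpha,\mu)$. These triples are the strongly decorated polygons and modular invariants of~\cite{GG}. Thus, by~\cite[Theorem~1.9]{GG}, \emph{move-reduced graphs up to moves are in bijection with types}. (In~\cite{GG}, the polygon is defined using strands. We check in Section~\ref{sec:reduced} that the two definitions agree for move-reduced graphs.)

\subsection{Flagged Kasteleyn modules}

Let $\Gt\subset\R^2$ be the lift of a network $\Gamma$. Choose \emph{Kasteleyn signs} on $\Gamma$: their product along a simple cycle of $\Gt$ of length $2l$ enclosing $k$ vertices must be $(-1)^{l+k+1}$. Let $K(\epsilon)$ be the signed weight of an edge $\epsilon$. The \emph{Kasteleyn module} $M$ is the real vector space with a generator $\psi_w$ for each white vertex $w$ of $\Gt$ and a relation
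\begin{equation}\label{eq:rel}
\sum_{\epsilon=bw}K(\epsilon)\psi_w=0
\end{equation}
for each black vertex $b$. It is an $R$-module via $x^m\psi_w=\psi_{w+m}$, namely, the cokernel of the Kasteleyn matrix $K$. The signs are unique up to gauge and the four substitutions $x_i\mapsto\pm x_i$. We always identify modules, and curves, related by these substitutions.

\begin{definition}
Let $\nu:\Z^2\to\Z$ be linear and surjective. A set $X$ of white vertices of $\Gt$ is \emph{$\nu$-tight} if
\begin{itemize}
\item it meets each $\Z^2$-orbit of white vertices in a half-plane $\{w+m\mid\nu(m)\geq0\}$, and
\item for some perfect matching of $\Gamma$, every black vertex matched into $X$ has all its neighbors in $X$.
\end{itemize}
Let $M_X\subset M$ be the span of $\{\psi_w\mid w\in X\}$. The \emph{flag} at a side $e$ is the set of subspaces $M_X$ with $X$ $\nu_e$-tight. The module $M$ with these flags is the \emph{flagged module} of the network.
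\end{definition}

\subsection{Spectral data}

A real polynomial with Newton polygon $N$ defines a curve $\Hc$ in the toric surface of $N$. Let $\Sigma$ be its normalization, and let $D_e$ be the divisor of degree $|e|$ on $\Sigma$ cut out by the toric divisor of $e$. We say that $\Hc$ is \emph{Harnack}~\cite{Mik,MR} if it is reduced and irreducible, and
\begin{itemize}
\item its only singularities are isolated real nodes in $(\R^*)^2$;
\item $\Sigma(\R)$ has $g+1$ components, where $g$ is the genus of $\Sigma$;
\item the divisors $D_e$ lie on disjoint arcs $I_e$ of one component $A$, in the cyclic order of the sides of $N$.
\end{itemize}
The other $g$ components are the \emph{inner ovals}.

\begin{definition}
A \emph{spectral datum} $(\Hc,L,D)$ consists of a Harnack curve, an isomorphism class of real line bundles $L$ on $\Sigma$ which are nonorientable along every inner oval, and, for each $e$, an ordered decomposition $D_e=D_{e,1}+\dots+D_{e,m_e}$ into nonzero effective divisors, each without multiple points. \emph{Rotation} at $e$ replaces $L$ with $L(-D_{e,1})$ and moves $D_{e,1}$ to the end of the list.
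\end{definition}

A spectral datum up to rotations is a parabolic line bundle. It has a flagged module: $M$ is the space of real sections of $L$ away from the divisors $D_e$, and the flag at $e$ consists of the subspaces of sections regular along $D_e$, one for each bundle obtained from $L$ by rotating forward or backward at $e$. The module determines $\Hc$ and the bundle away from infinity, and the flags determine its extensions. So this flagged module determines the datum up to rotations.

A spectral datum also has a type, invariant under rotations. Choose integers $c_e$ whose sum is $\chi(L)=\deg L+1-g$, and let $C_e$ consist of all integers congruent modulo $|e|$ to one of the numbers $c_e-\deg(D_{e,1}+\dots+D_{e,i})$.

\begin{definition}
A \emph{gluing} of a spectral datum assigns to each $(e,i)$ a real section $v_{e,i}$ of $L(-D_{e,1}-\dots-D_{e,i-1})$ over the finite set $D_{e,i}$, up to a nonzero scalar. We require $v_{e,i}$ to \emph{alternate}: in a trivialization along $I_e$, its values are nonzero and alternate in sign.
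\end{definition}

Thus, a gluing identifies the fibers over the points of each $D_{e,i}$. Our first result is the analog of the parametrization of a positroid cell by a reduced graph.

\begin{theorem}\label{thm:param}
Let $\Gamma$ be a move-reduced graph of type $(N,C)$. Choose cuts $c_e\in C_e$, and let $\alpha^e_1,\dots,\alpha^e_{m_e}$ be the successive gaps from $c_e$ down to $c_e-|e|$. The spectral transform of Definition~\ref{dfn:transform} is a bijection from positive weights on $\Gamma$ modulo gauge to glued spectral data with polygon $N$ satisfying
\[
\chi(L)=\sum_e c_e\qquad\text{and}\qquad \deg D_{e,i}=\alpha^e_i.
\]
The network and its spectral datum have isomorphic flagged modules.
\end{theorem}

\subsection{Equivalence classes of networks}

Our second result shows that the flagged module plays the role of the boundary measurement.

\begin{theorem}\label{thm:equiv}
Two networks are equivalent if and only if their flagged modules are isomorphic. The flagged modules of networks are exactly those of spectral data. Consequently,
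\[
\Gc\cong\{\text{spectral data}\}/\text{rotations}.
\]
\end{theorem}

The gluing is absent from Theorem~\ref{thm:equiv}. Unlike in a disk, a move-reduced graph may carry a continuum of equivalent weights which are distinct modulo gauge.

\begin{example}\label{ex}
Delete one vertical edge from the $2\times2$ square grid on $\T$. The resulting graph is move-reduced, and after a gauge transformation its relations are
\[
(x_1-a)\psi_1+(c+dx_2)\psi_2=0,\qquad \psi_1+(1-b/x_1)\psi_2=0,
\]
with $a,b,c,d>0$. The polygon has a side $e=(2,0)$ with $\alpha^e=(2)$. The divisor $D_e$ consists of the roots $t_1,t_2$ of $(x_1-a)(x_1-b)=cx_1$, and $t_1<b<t_2$. The spectral datum records $t_1,t_2,d$. The gluing is $\psi_1=(b/x_1-1)\psi_2$, which alternates on $D_e$ and records the position of $b$ in $(t_1,t_2)$. All such $b$ give equivalent networks. As $b$ tends to $t_1$ or $t_2$, the weight $c$ tends to zero and we obtain a minimal graph.
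\end{example}

\subsection{The stratification}

Let $\Gc_\tau\subset\Gc$ be the set of classes whose spectral data have type $\tau$. For a graph $\Gamma$, consider those nonnegative weights which give a network once the edges of weight zero are deleted. We give $\Gc$ the finest topology for which the map from these weights to $\Gc$ is continuous for every $\Gamma$.

For cyclic compositions, write $\alpha'\preceq\alpha$ if $\alpha'$ is obtained from $\alpha$ by decreasing some parts, discarding zeros, and then splitting some parts into consecutive parts.

\begin{definition}\label{dfn:order}
Let $\tau=(N,C)$ and $\tau'=(N',C')$. We write $\tau'\leq\tau$ if either
\begin{enumerate}
\item[(i)] $N'=N$, and $C_e\subset C'_e$ for all $e$, for suitable representatives; or
\item[(ii)] after a translation, $N'\subsetneq N$, and $(\alpha')^{e'}\preceq\alpha^e$ whenever a side $e'$ of $N'$ lies in a side $e$ of $N$.
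\end{enumerate}
\end{definition}

This is a partial order. The modular invariants play no role in (ii).

\begin{theorem}\label{thm:order}
For any graph $\Gamma$, the positive weights on $\Gamma$ map onto a single stratum $\Gc_\tau$. Every move-reduced graph obtained from $\Gamma$ by moves and reductions has type $\tau$; in particular, it is unique up to moves. For types $\tau,\tau'$, the following are equivalent.
\begin{enumerate}
\item $\tau'\leq\tau$.
\item A move-reduced graph of type $\tau$ can be turned into one of type $\tau'$ by moves, reductions, and edge deletions.
\item $\Gc_{\tau'}$ is contained in the closure of $\Gc_\tau$.
\item $\Gc_{\tau'}$ meets the closure of $\Gc_\tau$.
\end{enumerate}
\end{theorem}

\begin{remark}
Example~\ref{ex} shows that points of $\Gc$ need not be closed, so the literal toric analog of Postnikov's space is not Hausdorff. We do not construct a compact Hausdorff substitute for it, and we do not treat polygons of area zero.
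\end{remark}

\subsection{Overview of the proof}

In Section~\ref{sec:modules}, we show that the flagged module is invariant under equivalence. In Section~\ref{sec:reduced}, we read off tight sets from the strands of a move-reduced graph. In Section~\ref{sec:inverse}, we invert the spectral transform. The main point is a count of real zeros: each self-crossing of a strand raises the arithmetic genus by one, and the alternation of the gluing forces the extra zeros needed to make the count exact. A connectedness argument shows that all positive weights are obtained. In Sections~\ref{sec:equiv} and~\ref{sec:order}, we prove Theorems~\ref{thm:equiv} and~\ref{thm:order} by deforming arrangements of curves on $\T$.

\subsection{Previous results}

Our main inputs are the results of~\cite{GG} and the theorem of Kenyon--Okounkov--Sheffield~\cite[Theorem~5.1]{KOS} that the \emph{spectral curve} $\det K=0$ of a network is Harnack.

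For minimal graphs, where all gaps equal $1$, the bijectivity of the spectral transform goes back to~\cite{KO,GK}, and explicit inverses were found in~\cite{Foc,BCdT,GGK}. We do not use these results. The action of moves on spectral data of minimal graphs was determined in~\cite{GI}; see also~\cite{GR}. Extensions of the Kasteleyn cokernel to the toric boundary appear in~\cite{TWZ}. A uniqueness statement for reductions of a single affine permutation appears in~\cite{HN}. Olarte~\cite{Ola} compactified the space of Harnack curves, without line bundles, modulo the torus action. Theorem~\ref{thm:param} covers singular Harnack curves for all polygons. As explained in~\cite[Section~3]{Nis}, it therefore implies that a Harnack polynomial has a nonzero coefficient at every lattice point of its polygon, which is left open there in the singular case.

Several ideas below are borrowed. Level functions and the sections $\psi_w$ extend the discrete Abel map and the construction of Fock~\cite{Foc}. Counting zeros on ovals is a standard device, used in~\cite{KO}. The matchings in Lemma~\ref{lem:match} extend those of~\cite{GK}. The triangles in Proposition~\ref{prop:signs} come from T-graphs~\cite{KS}, and the convex arcs in Lemma~\ref{lem:corner} from~\cite{GL}.

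\section{Tight sets and local moves}\label{sec:modules}

\subsection{Tight sets}

Matchings in the same homology class contribute to $\det K$ with the same sign~\cite[Proposition~3.1]{KOS}. We refer to this as \emph{absence of cancellation}. In particular, $\det K$ has Newton polygon $N$.

Given $\nu$, the monomials $x^m$ with $\nu(m)\geq0$ span a ring $R_\nu=\R[u^{\pm1},y]$, where $u$ and $y$ are monomials on which $\nu$ takes the values $0$ and $1$. For $\nu=\nu_e$, we always take $u=x^{\eb}$. The \emph{width} of a Laurent polynomial in $u$ is the difference between its extreme exponents.

\begin{lemma}\label{lem:tight}\
\begin{enumerate}
\item Tight sets exist for every $\nu$. A tight set $X$ is tight with respect to every matching that minimizes $\nu$, and to no other. All these matchings match the same set $Y$ into $X$, and $M_X$ is the cokernel of the restriction $K_X:\operatorname{span}Y\to\operatorname{span}X$.
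\item For tight sets $X\subset X'$, the number $\dim M_{X'}/M_X$ is finite and independent of the weights. If we delete edges while keeping some $\nu$-minimal matching, then $X,X'$ stay tight and this number does not increase.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $X$ be tight with respect to $\pi$, and let $Y$ be the set matched into $X$. The spans of $X$ and $Y$ are free $R_\nu$-modules. In their natural bases, every edge has nonnegative degree in $y$, and the edges of $\pi$ have degree zero. Hence a matching minimizes $\nu$ exactly when all its edges have degree zero, that is, when it matches $Y$ with $X$. Conversely, an integral optimal solution of the dual assignment problem is such a pair $(X,Y)$. By absence of cancellation, $y$ does not divide $\det K_X$. So the cokernel of $K_X$ has no $y$-torsion, and it embeds in its localization $M$.

(2) By (1), unions of tight sets are tight. Using the sets $X\cup y^jX'$, we may assume that $yX'\subset X$. Then $M_{X'}/M_X$ is the cokernel of the block of $K$ on $Y'\setminus Y$ and $X'\setminus X$. This is a square matrix over $\R[u^{\pm1}]$, and the dimension is the width of its determinant. It is a diagonal block of the block triangular matrix $K_{X'}$ modulo $y$, so its determinant has no cancellation either. Both claims follow.
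\end{proof}

Choose a smooth refinement of the normal fan of $N$ and a tight set for each ray. The modules $\operatorname{span}Y$ and $\operatorname{span}X$ define two direct sums of line bundles on the corresponding toric surface, and $K$ is an injective map between them. Its cokernel $\Fc$ is supported on the spectral curve, which misses the fixed points and the added divisors. Over the chart of a side $e$, the sections of $\Fc$ are $M_X$, where $X$ is the chosen $\nu_e$-tight set. By additivity of the Euler characteristic,
\begin{equation}\label{eq:chi}
\text{$\chi(\Fc)$ depends only on the chosen sets $X$ and $Y$.}
\end{equation}

\subsection{Invariance}

\begin{proposition}\label{prop:inv}
Each move or reduction induces an isomorphism of flagged modules. It sends $\psi_w$ to a nonzero multiple of $\psi_w$ for each white vertex $w$ present on both sides.
\end{proposition}

\begin{proof}
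The isomorphism of modules is standard. The transformations (M2), (R2), (R3) eliminate a generator using a relation, and (R1) does not change the relations. Up to (M2), a spider move has two interior black vertices and four distinct white boundary vertices, and it replaces two relations by two others with the same span. In each case, we must turn a tight set $X$ on either side, with matching $\pi$, into a tight set on the other side with the same span. This is clear for (R1) and (R3). The rules below are applied in every lift.

For (R2), let $w$ be the white vertex being removed. In one direction, we drop the orbit of $w$. In the other, we add a sufficiently large half-plane in this orbit if the leaf is black, and a sufficiently small one if the leaf is white. The span is unchanged, since $\psi_w$ is zero in the first case, and is a combination of the vectors at the other neighbors of its partner in the second.

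For (M2), suppose that a black vertex with neighbors $w_1,w_2$ is contracted, and is matched to $w_1$. Then $w_1\in X$ implies $w_2\in X$, and we include the merged vertex exactly when $w_2\in X$. Conversely, we include both or neither. Now suppose that a white vertex $w$ with neighbors $b_1,b_2$ is contracted, and is matched to $b_1$. If $b_2$ is matched into $X$ then so is $b_1$, so we may drop $w$. Conversely, we include $w$ exactly when the merged black vertex is matched into $X$.

For (M1), let the black vertices $b,b'$ have neighbors $w_1,w_2,w_3$ and $w_3,w_4,w_1$. Suppose that $b$ is matched into $X$ and $w_4\notin X$. Then $w_1,w_2,w_3\in X$, and $b'$ must be matched to $w_4$. Adding $w_4$ to $X$ preserves tightness and the span. We may thus assume that $X$ contains either all four white vertices or neither of the partners of $b,b'$. After the move, the same two vertices can be matched to the two new black vertices, and $X$ is still tight.
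\end{proof}

\section{The structure of move-reduced graphs}\label{sec:reduced}

Let $\Gamma$ be move-reduced. Its \emph{strands} turn maximally right at black vertices and maximally left at white vertices. Until Lemma~\ref{lem:match}, we let $N$ denote the polygon formed by their homology classes.

This polygon has positive area. Indeed, it is not a point, because $\Gamma$ has a perfect matching~\cite[Theorem~1.11]{GG}. If it were a segment, then by~\cite[Theorem~1.9 and Section~6.5]{GG}, moves would turn $\Gamma$ into a union of parallel cycles joined by rungs, in which some annulus has no rung with black top end and some annulus has no rung with white top end. Every matching would then have zero flux across the cycles, contrary to the definition of a network.

By~\cite[Theorem~2.14 and Appendix~A]{GG}, the triple-crossing diagram of $\Gamma$ has no contractible components. It has strands in independent directions, so it is connected and its faces are disks. After applying (M2), we may therefore assume that all black vertices of $\Gamma$ are trivalent and all faces are disks. By Euler's formula, there are equally many black vertices, white vertices, and faces.

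\subsection{Cables and levels}\label{sec:cables}

We draw strands in the medial graph. Two strands cross on each edge, and each strand has black vertices on its left and white vertices on its right. An \emph{$e$-strand} is one whose class is a positive multiple of $e$. By~\cite[Theorem~1.3 and Proposition~2.15]{GG}, every strand is an $e$-strand for some $e$, distinct $e$-strands share no vertices, a strand of class $d\eb$ has $d-1$ self-crossings, and there are $2\Area(N)+\exc$ faces, where $\exc$ is the total number of self-crossings. Let $\Gamma^\circ$ be obtained from $\Gamma$ by deleting the edges carrying self-crossings. This smooths those crossings.

\begin{lemma}\label{lem:cable}
A strand $S$ of class $d\eb$ becomes $d$ disjoint simple curves of class $\eb$ in $\Gamma^\circ$. They are consecutive among the $|e|$ curves of this class, and each of the $d-1$ annuli between them contains one self-crossing of $S$.
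\end{lemma}

\begin{proof}
Smoothing $d-1$ crossings gives at most $d$ disjoint simple curves. Their nonzero classes are primitive, agree up to sign, and sum to $d\eb$. So there are exactly $d$ curves, each of class $\eb$. The $d-1$ crossings connect them, and each crossing lies in an annulus between neighboring curves.
\end{proof}

A \emph{cable} of $S$ is a connected component of its preimage in $\R^2$. An \emph{$e$-region} is a component of the complement of all cables of $e$-strands. Choose a \emph{level function} $h_e$ on $e$-regions which increases by one when we cross an $e$-strand from left to right. Translation by $m$ decreases $h_e$ by $\det(e,m)$. The sum $\sum_e h_e$ takes the same value on all faces, and we normalize this value to be zero. The sum is then $1$ at white vertices and $-1$ at black vertices.

Let $C_e$ be the set of levels of the unbounded $e$-regions. The labeling of $e$-regions used in~\cite[Section~1.4]{GG} to define the modular invariant is $c_e+1-h_e$, where $c_e$ is a lexicographically maximal cut. Hence $(N,C)$ is the type of $\Gamma$, and all its representatives arise from choices of level functions.

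Let $Z_\ell$ be the lifted $e$-strand of $\Gamma^\circ$ separating levels $\ell-1$ and $\ell$. We also view it as a path in $\Gt$. Consider a cable between consecutive cuts $c$ and $c+d$. By Lemma~\ref{lem:cable}, for $0<k<d$ its regions of level $c+k$ form a sequence $Q_{k,j}$, $j\in\Z$, with $Q_{k,j+1}=Q_{k,j}+\eb$. We let $Q_{d,j}$ denote the region of level $c+d$, for every $j$. We number the regions so that the crossing between $Q_{k,j}$ and $Q_{k,j+1}$ has $Q_{k+1,j}$ on its right. For $k+1<d$, these two are the only regions of level $c+k$ bordering $Q_{k+1,j}$.

Fix cuts $c_e$ as in Theorem~\ref{thm:param}. Each $e$-strand $S$ has one cable between the levels $c_e-|e|$ and $c_e$. Choose a white \emph{base vertex} $w_S$ on the path $Z_{c+1}$ of that cable, and number its regions so that $w_S\in Q_{1,0}$.

\subsection{Extremal matchings}

\begin{lemma}\label{lem:order}
At each black vertex, either exactly one edge carries a self-crossing, or the three strands have distinct directions which occur in counterclockwise order as we go counterclockwise around the vertex.
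\end{lemma}

\begin{proof}
If two edges at a black vertex carried self-crossings then so would the third, and $\Gamma^\circ$ would have a contractible strand. Thus, exactly $\exc$ black vertices are of the first kind, and $2\Area(N)$ remain.

Split the strands into two groups by the sign of a generic linear functional on their classes. Give a crossing of two nonparallel strands from the same group the value $+1$ if its sign agrees with that of the determinant of their classes, and $-1$ otherwise. Give all other crossings the value $0$. The total is the sum of $|\det([S],[S'])|$ over pairs in the same group, which equals $2\Area(N)$ by~\cite[(6.2)]{GG}. The three crossings around a black vertex contribute $+1$ if the directions are distinct and counterclockwise, $-1$ if they are distinct and clockwise, and $0$ otherwise. So each of the remaining vertices contributes $+1$.
\end{proof}

Let $X_{e,\ell}$ be the set of white vertices with $h_e\leq\ell$.

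\begin{lemma}\label{lem:match}
For fixed $e$, the paths $Z_\ell$ are simple and disjoint. The set $X_{e,\ell}$ is $\nu_e$-tight for $\Gamma^\circ$ for all $\ell$, and for $\Gamma$ if $\ell\in C_e$. The matchings of either graph span the polygon $N$.
\end{lemma}

\begin{proof}
Assign to each edge the counterclockwise arc from the direction of the strand traversing it toward the white end to the direction of the other strand. For a self-crossing, the arc is a point. Given a generic direction $\theta$, let $\pi_\theta$ be the set of edges whose arcs contain $\theta$. By Lemma~\ref{lem:order}, the arcs at a black vertex cover the circle once. The arcs at a white vertex also concatenate to a loop. This loop is not constant, since $\Gamma^\circ$ has no contractible strands. There are equally many vertices of each color, so it covers the circle once as well. Hence $\pi_\theta$ is a perfect matching of $\Gamma^\circ$, and the $e$-strands of $\Gamma^\circ$ pass through each vertex at most once.

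Let $\theta_-$ and $\theta_+$ lie just before and just after $e$. The matchings $\pi_{\theta_\pm}$ use complementary halves of each $Z_\ell$ and agree elsewhere, so their classes differ by $e$. A black vertex on no $Z_\ell$ has all its neighbors in its own $e$-region. A black vertex on $Z_\ell$ is matched to a vertex of level $\ell$. It has a neighbor of higher level only across a self-crossing; that neighbor has level $\ell+1$, and then $\ell\notin C_e$. This proves tightness. By Lemma~\ref{lem:tight}, both matchings minimize $\nu_e$. Since this holds for all $e$, the last claim follows.
\end{proof}

For $c\in C_e$, write $M_{e,c}:=M_{X_{e,c}}$. Let $\Pc_k$ be the space of real polynomials in $u=x^{\eb}$ of degree less than $k$.

\begin{lemma}\label{lem:regions}
Let the cable of $w_S$ lie between the cuts $c$ and $c+d$. Then $M_{e,c+d}/M_{e,c}$ has dimension $d$, and is generated over $\R[u^{\pm1}]$ by the image $v_S$ of $\psi_{w_S}$. For a white vertex $w\in Q_{k,j}$, the image of $\psi_w$ lies in $u^j\Pc_kv_S$.
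\end{lemma}

\begin{proof}
By the proof of Lemma~\ref{lem:tight}, the dimension is the width of a determinant without cancellation. The terms given by $\pi_{\theta_\pm}$ show that this width is at least $d$. Over one period of $C_e$, the widths sum to $|e|$, so equality holds.

Call a vertex \emph{idle} if it lies on no $Z_\ell$. For $\Gamma^\circ$, the matrix $K_{X_{e,c}}$ modulo $y$ is block triangular, with two square diagonal blocks for each of $|e|$ consecutive levels: one for $Z_\ell$, and one for the idle vertices of level $\ell$. Each block of the first kind has determinant of width one, and the total width is $|e|$. So the idle blocks are invertible over $\R[u^{\pm1}]$. Their entries only join vertices in the same $e$-region. We claim that the idle blocks of $\Gamma$ are invertible too. Indeed, any matching of such a block can be completed by $\pi_{\theta_+}$ or by $\pi_{\theta_-}$ to a $\nu_e$-minimal matching of $\Gamma$, and these already realize the two ends of the side $e$. Hence all terms of its determinant have the same exponent, and they do not cancel. It follows that the vector at an idle white vertex is a linear combination of the vectors at white vertices of $Z_\ell$ in the same $e$-region.

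It remains to consider the white vertices of $Z_{c+k}$ in $Q_{k,j}$. They are consecutive along $Z_{c+k}$. By~\eqref{eq:rel}, the vectors at two consecutive ones are proportional, with nonzero coefficients, modulo a vector from a bordering region of level $c+k-1$. For $k=1$, this gives the claim. For $k>1$, one of these vertices is the white end of a self-crossing edge, so its vector is itself a combination of vectors from bordering regions of level $c+k-1$. For $k<d$, induction now applies, since $u^j\Pc_{k-1}+u^{j+1}\Pc_{k-1}=u^j\Pc_k$. For $k=d$, we conclude that $v_S$ generates the quotient, which is therefore $u^j\Pc_dv_S$.
\end{proof}

\subsection{The spectral transform}

Let $\Hc$ be the spectral curve. For $\mathbf c\in\prod_eC_e$, the corresponding tight sets define a sheaf $\Fc_{\mathbf c}$ on $\Hc$. It is a line bundle at the smooth points, where $K$ has corank one. Thus, in Lemma~\ref{lem:regions}, $M_{e,c}$ consists of the sections in $M_{e,c+d}$ that vanish on an effective divisor $D_S$ of degree $d$, and $v_S$ is a nowhere vanishing section over $D_S$. Since $M_{e,c-|e|}=yM_{e,c}$, the divisors $D_S$ of the $e$-strands sum to $D_e$.

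\begin{definition}\label{dfn:transform}
Positive weights on $\Gamma$ are \emph{regular} if
\begin{enumerate}
\item[(a)] $K$ has corank two at each node, and its cokernel is nonorientable along each inner oval;
\item[(b)] each $D_S$ has no multiple points, and $v_S$ alternates on it.
\end{enumerate}
A torsion-free sheaf of rank one which is not free at a node is locally a pushforward from the normalization. So for regular weights, $\Fc_{(c_e)}$ is the pushforward of a line bundle $L$ on $\Sigma$. The \emph{spectral transform} consists of $\Hc$, $L$, the divisors $D_S$ listed in order of decreasing level starting from $c_e$, and the gluing $(v_S)$.
\end{definition}

We will see that all positive weights are regular.

\section{The inverse spectral transform}\label{sec:inverse}

We keep the notation of Section~\ref{sec:reduced}.

\subsection{Counting zeros}

On a Harnack curve, orient $A$ so that the arcs $I_e$ follow the counterclockwise order of the sides. We take $I_e$ to be the smallest such arc containing $D_e$.

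\begin{lemma}\label{lem:mono}
Along $I_e$, the function $u=x^{\eb}$ has nonzero derivative, and $|u|$ increases.
\end{lemma}

\begin{proof}
The divisor of $u$ is $\sum_{e'}\nu_{e'}(\eb)D_{e'}$. Its support consists of, say, $n$ points of $A$, forming a run of zeros before $I_e$ and a run of poles after $I_e$. The form $d\log u$ has $2g-2+n$ zeros. There are two on each inner oval, and one between any two neighbors in the same run. This accounts for all of them.
\end{proof}

Fix a glued spectral datum as in Theorem~\ref{thm:param}. The $e$-strands correspond to the gaps below $c_e$, so we may write $D_S,v_S$ for $D_{e,i},v_{e,i}$. Define $L_{\mathbf c}$ for $\mathbf c\in\prod_eC_e$ by two rules: $L_{(c_e)}=L$, and lowering a coordinate across a cable of $S$ twists the bundle by $-D_S$. Then $\chi(L_{\mathbf c})$ is the sum of the coordinates of $\mathbf c$. Multiplication by $x^m$ shifts $\mathbf c$ in the same way as translation by $m$ shifts levels. We use it to transport $v_S$, along with the numbering of regions, to all cables of $S$. The subspace $u^j\Pc_kv_S$ attached to a region $Q_{k,j}$ does not depend on the choice of $m$.

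Let $Q=(Q_e)$ be a choice of one $e$-region for each $e$, and let $\ell(Q)$ be the sum of their levels. Each $Q_e$ is of the form $Q_{k,j}$ for a unique cable, lying between cuts $c$ and $c+d$ and belonging to a strand $S$. (If $k=d$, we choose some $j$.) We suppress the dependence of these data on $e$. Let $L_Q$ be the bundle indexed by the upper cuts $c+d$. Let $V(Q)$ be the space of real global sections $\psi$ of $L_Q$ such that, for every $e$,
\[
\psi|_{D_S}=u^jp(u)\,v_S\qquad\text{for some }p\in\Pc_k.
\]
We regard $p$ as a binary form of degree $k-1$, so that it may vanish at $\infty$. Let $J_e\subset I_e$ be the smallest closed arc containing $D_S$, and for $k\geq2$, let $J_e^*$ be the closure of $\R\mathbb P^1\setminus u(J_e)$.

\begin{lemma}\label{lem:zeros}
A nonzero $\psi\in V(Q)$ has a zero on each inner oval and $d-k$ zeros on each $J_e$. Apart from these, it has exactly $\ell(Q)-1$ zeros, counted with multiplicity, which we call \emph{free}. If $p=0$, then $J_e$ contains at least $k$ free zeros. If $p\neq0$ vanishes at $r$ distinct points of $J_e^*$, then $J_e$ contains at least $r$ free zeros. Finally, $\dim V(Q)=\max(\ell(Q),0)$.
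\end{lemma}

\begin{proof}
A section of a nonorientable bundle on a circle must vanish. If $p=0$, then $\psi$ vanishes at the $d$ points of $D_S$. Suppose that $p\neq0$. The product $\psi\cdot p(u)$ weakly alternates in sign on $D_S$, so it has at least $d-1$ zeros on $J_e$. If $p$ vanishes at an end of $J_e$, then so does $\psi$, and the product has a double zero there. Applying the previous bound to the remaining points of $D_S$, we see that it has at least $d-1+r_1$ zeros, where $r_1$ is the number of such ends. If $p$ has $r_2$ roots outside $u(J_e)$, then by Lemma~\ref{lem:mono} it accounts for at most $k-1-r_2$ of these zeros. So $\psi$ has at least $d-k+r_1+r_2$ zeros on $J_e$.

The number of free zeros follows from $\deg L_Q=g-1+\ell(Q)+\sum_e(d-k)$. The Riemann--Roch theorem gives $\dim V(Q)\geq\ell(Q)$. If the dimension exceeded $\max(\ell(Q),0)$, we could prescribe too many free zeros.
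\end{proof}

Suppose that $\ell(Q)=2$. Form an oriented circle $A^*$ from $A$ by replacing each $J_e$ with the arc $J_e^*$, which has the same ends. If $k=1$, we instead collapse $J_e$ to a point, also denoted $J_e^*$. We say that $\psi$ vanishes at a point of $J_e^*$ if $p$ does; for $k=1$, this means $p=0$. By Lemma~\ref{lem:mono}, for $k\geq2$ the arc $J_e^*$ passes first through $0$ and then through $\infty$.

The real locus separates $\Sigma$ into two halves. Let $\Sigma_+$ be the open half to the left of $A$, and fix $q\in\Sigma_+$.

\begin{lemma}\label{lem:pencil}
Let $\ell(Q)=2$. Evaluation at $q$ is a real isomorphism from $V(Q)$ to the complex line $L|_q$. For $a\in A^*$, the sections vanishing at $a$ form a line in $V(Q)$. As $a$ goes once around $A^*$, the image of this line in $L|_q$ makes a strictly monotone counterclockwise half-turn.
\end{lemma}

\begin{proof}
A nonzero section has one free zero. So it has no nonreal zeros, which come in pairs, and it vanishes at no more than one point of $A^*$. If all sections vanished at $a$, some nonzero section would vanish at a second point. Thus, $a$ determines a line. The resulting map $A^*\to\mathbb P(V(Q))$ is continuous and injective, hence a homeomorphism.

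To find its direction, choose a basis $\psi,\psi'$. The ratio $f=\psi'/\psi$ takes no real values on $\Sigma_+$, so we may assume that $\operatorname{Im}f>0$ there. Then $f$ increases along $A$. For $a$ outside the arcs $J_e$, our line is spanned by $\psi(q)(f(q)-f(a))$, whose argument increases with $f(a)$.
\end{proof}

\subsection{From spectral data to weights}

For a white vertex $w$ of $\Gt$, let $Q(w)$ consist of the regions containing $w$. Then $\ell(Q(w))=1$, so $V(Q(w))$ is a line. Choose generators $\psi_w$ of these lines satisfying $\psi_{w+m}=x^m\psi_w$.

\begin{proposition}\label{prop:signs}
At each black vertex, the three sections $\psi_w$ satisfy a linear relation, unique up to a scalar. Its coefficients $K(\epsilon)$ are nonzero, and their signs are Kasteleyn signs.
\end{proposition}

\begin{proof}
Let $b$ have neighbors $w_1,w_2,w_3$ in counterclockwise order. For each $e$, take the highest of the $e$-regions containing them, and call the resulting tuple $Q(b)$. Then $\ell(Q(b))=2$, and $Q(w_i)$ is obtained from $Q(b)$ by crossing the one strand at $b$ that does not use the edge $bw_i$. If that strand has direction $e$, we pass from $Q_{k,j}$ to $Q_{k-1,j}$ or $Q_{k-1,j+1}$, or leave the cable if $k=1$. (For $k=d$, we choose $j$ accordingly.) This imposes the condition $p(\infty)=0$, $p(0)=0$, or $p=0$, respectively. Hence $V(Q(w_i))$ is the line in $V(Q(b))$ attached to a point $a_i\in J_e^*$.

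We claim that $a_1,a_2,a_3$ are distinct and occur in this order on $A^*$. If the three directions are distinct, this is Lemma~\ref{lem:order}. Otherwise, let $bw_1$ carry a self-crossing of an $e$-strand. Then $a_1\notin J_e^*$. Seen from $b$, looking along the cable, $w_1$ is on the right, $w_2$ is ahead, and $w_3$ is behind. So $w_2\in Q_{k-1,j+1}$ and $w_3\in Q_{k-1,j}$, which gives $a_2=0$ and $a_3=\infty$, as claimed.

The relation thus exists, is unique, and has nonzero coefficients. We choose the relations periodically. The numbers $\zeta_i:=K(bw_i)\psi_{w_i}(q)$ sum to zero, so they are the sides of a triangle. By Lemma~\ref{lem:pencil}, the lines $\R\zeta_i$ are in counterclockwise order. Therefore, the three angles $\arg(-\zeta_{i+1}/\zeta_i)$ lie in $(0,\pi)$ and sum to $\pi$. Assign them to the three corners at $b$.

Consider a face of length $2l$. In the product of $-\zeta_{i+1}/\zeta_i$ over its black corners, the values $\psi_w(q)$ cancel, leaving $(-1)^l$ times the alternating product of the numbers $K(\epsilon)$. This is real, so the angles in the face sum to a positive multiple of $\pi$. On $\T$, there are as many faces as black vertices. Hence every face has angle sum exactly $\pi$, and the alternating product has sign $(-1)^{l+1}$. For a graph whose faces are disks, this is the Kasteleyn condition.
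\end{proof}

We have obtained positive weights $|K(\epsilon)|$, well defined up to gauge.

\begin{proposition}\label{prop:back}
These weights are regular, and their spectral transform is the given glued datum.
\end{proposition}

\begin{proof}
The sections $\psi_w$ define a nonzero $R$-linear map from $M$ to the module of the datum. So $\det K$ vanishes on $\Hc$. By Lemma~\ref{lem:match} the polygons agree, so $\Hc$ is the spectral curve. Both modules are torsion-free of rank one on $\Hc$, and the map is injective.

For surjectivity, it suffices to show that the sections $\psi_w$ span each fiber. They have no free zeros, so they vanish only on inner ovals and on the arcs $I_e$. Two of them span $V(Q(b))$. This space has no common zero on an inner oval, since otherwise some nonzero section would have two, hence three, zeros on that oval. At a node, the fiber of the pushforward of $L$ is the real plane $L|_q$, where $q\in\Sigma_+$ lies over the node. It is spanned by Lemma~\ref{lem:pencil}. Finally, let $c\in C_e$ and let $w$ be a white vertex of level $c$. Then $k=d$ for $w$, so $\psi_w$ has no zeros on $I_e$ as a section of $L_{Q(w)}$.

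This proves surjectivity. It also shows that $M_{e,c}$ is the full module of sections regular along $D_e$ in the bundle indexed by $c$. Thus, each $\Fc_{\mathbf c}$ is the pushforward of $L_{\mathbf c}$. The restriction of $\psi_{w_S}$ to $D_S$ is a multiple of $v_S$, and is nonzero by Lemma~\ref{lem:zeros}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:param}}

\begin{lemma}\label{lem:regular}
All positive weights on $\Gamma$ are regular, and satisfy $\chi(L)=\sum_ec_e$.
\end{lemma}

\begin{proof}
For every $N$, there is a Harnack curve transverse to the toric boundary~\cite{Mik}; see also~\cite[Theorem~1]{Ola}. It carries a glued datum as in Theorem~\ref{thm:param}. By Proposition~\ref{prop:back} and~\eqref{eq:chi}, it remains to show that conditions (a) and (b) of Definition~\ref{dfn:transform} are locally constant on the connected space of positive weights.

Consider (a), and perturb the weights slightly. Away from the nodes, the real curve and its line bundle change by an isotopy. At a node, $\det K$ has a nondegenerate extremum, so the node turns into a node, a small oval, or the empty set. The last case does not occur: on a Harnack curve, the total number of nodes and inner ovals is the number of interior lattice points of $N$.

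If $K$ has corank one at the node, then its cokernel is cyclic nearby. So we get a node of corank one or an oval with a trivial bundle, and (a) fails both before and after the perturbation.

Otherwise, the corank is two. A Schur complement reduces $K$ near the node to a real $2\times2$ matrix, which we write as $\xi\mapsto\lambda\xi+\beta\bar\xi$ on $\CC$. Its determinant $|\lambda|^2-|\beta|^2$ has definite Hessian at the node, and after a reflection we may assume that it is positive definite. Then, before and after the perturbation, $\lambda$ is a local coordinate on the real plane, and $\beta$ is a contraction of a small disk about $\lambda=0$ into itself. If $\beta(0)=0$, the zero set in this disk is a node of corank two. If not, then for each unit complex number $\eta$, the equation $\lambda=\eta\beta(\lambda)$ has exactly one solution, which is nonzero. So $\lambda/\beta$ maps the oval bijectively onto the unit circle. The kernel, given by $\bar\xi/\xi=-\lambda/\beta$, makes a half-turn along the oval. Hence the kernel and the cokernel are nonorientable, as required.

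Now consider (b). The arc $I_e$, the line bundle along it, the section $\psi_{w_S}$, and the divisor $D_S\subset I_e$ all vary continuously. The section does not vanish on $D_S$. If $D_S$ has no multiple points, the signs of $v_S$ are thus locally constant. If it has a multiple point, then after a perturbation it has either a multiple point or two consecutive points where $v_S$ has the same sign. So (b) fails both before and after.
\end{proof}

The spectral transform is therefore defined on all positive weights and takes values in the stated set. It is surjective by Proposition~\ref{prop:back}.

For injectivity, start with positive weights and form the spaces $V(Q)$ of their spectral transform. By Lemma~\ref{lem:regions}, the generator $\psi_w\in M$ lies in the line $V(Q(w))$. The three lines at a black vertex are distinct, so if one $\psi_w$ vanished then all would vanish, by~\eqref{eq:rel} and connectedness. Thus, each $\psi_w$ generates its line, and~\eqref{eq:rel} is the relation of Proposition~\ref{prop:signs}. This determines the weights up to gauge.

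The last assertion of Theorem~\ref{thm:param} is given by the following lemma.

\begin{lemma}\label{lem:flag}
The flag at $e$ is $\{M_{e,c}\mid c\in C_e\}$. If $h_e(w)=c\in C_e$, then $M_{e,c}$ is the smallest member of the flag containing $\psi_w$.
\end{lemma}

\begin{proof}
Let $X$ be $\nu_e$-tight, and let $c$ be the least cut with $X\subset X_{e,c}$. Take $w\in X$ whose level exceeds the preceding cut. By Lemma~\ref{lem:tight}, it suffices to prove $M_X=M_{e,c}$ for one choice of weights. These modules agree away from $D_e$, so it is enough to find a glued datum for which $\psi_w$ has no zeros on $D_e$ as a section of $L_{Q(w)}$.

Take a Harnack curve transverse to the boundary, with any divisors $D_S$ of the right degrees. For each side, consider the data $S,d,k,j$ of $Q(w)$ and the $d-1$ intervals between consecutive points of $D_S$. Mark a point of $(\R^*)^2$ in $d-k$ of these intervals, and choose $p\in\Pc_k$ with a root in each of the others. Also mark a point on each inner oval. Let $L_{Q(w)}$ be the bundle of the divisor of marked points, let $\psi$ be its canonical section, and put $v_S:=\psi/(u^jp)$. The degree is correct and $v_S$ alternates. Choose the remaining gluing vectors arbitrarily. Then $\psi_w=\psi$ is as required.

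The second claim was shown in the proof of Proposition~\ref{prop:back}.
\end{proof}

\section{Equivalence of networks}\label{sec:equiv}

\subsection{Arrangements and fences}

We use the affine plabic fences of~\cite{FM} and~\cite[Section~6.2]{GG} in the following form. An \emph{arrangement} is a generic finite family of oriented closed curves in $\T$, transverse to the vertical direction and of total homology class zero, with an integer function $h$ on its complement that increases by one across each curve from left to right. Each curve is right-moving or left-moving. Apply vertical isotopies to the two families separately, carrying $h$ along, until the families alternate on vertical lines, $h$ takes only the values $0$ and $1$, and each crossing within one family lies on a curve of the other. We get a triple-crossing diagram. Its graph, with a black vertex at each crossing and a white vertex in each region where $h=1$, is the \emph{fence} of the arrangement.

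In the notation of~\cite{GG}, the crossings in the two families are the letters $s_i$ and $s_{\bar i}$ of a cyclic word. Braid and commutation relations are realized by moves within the vertical strip containing the letters involved. Thus, the fence is well defined up to moves, and we have the following rules.
\begin{enumerate}
\item[(F1)] A homotopy of arrangements without tangencies inside either family changes the fence by moves.
\item[(F2)] Smoothing a crossing within a family deletes an edge, up to (M2).
\item[(F3)] Doubling such a crossing is inverse to (R1), up to (M2).
\end{enumerate}

Given a type $(N,C)$, choose coordinates in which no side is vertical. For each gap $d$ in a period of $C_e$, draw the closed braid $\sigma_1\sigma_2\cdots\sigma_{d-1}$, with strands numbered from left to right, $C^1$-close to a closed geodesic of direction $e$. Order the parallel braids and choose $h=\sum_eh_e$ so that the cuts of $h_e$ are $C_e$. We call this arrangement and its fence \emph{standard}. The fence has $2\Area(N)+\exc$ triple crossings, so it is move-reduced by~\cite[Theorem~2.14]{GG}. Its type is $(N,C)$.

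\subsection{Changing the spectral transform}

Let $\Gamma$ be a standard fence with positive weights, and let $L_{\mathbf c}$ be the bundles of its spectral transform.

\begin{lemma}\label{lem:slide}
Suppose that $C_e+\delta_e=C_e$ for all $e$ and $\sum_e\delta_e=0$. Then there is a sequence of moves and isotopies from $\Gamma$ to itself which replaces each $L_{\mathbf c}$ with $L_{\mathbf c+\delta}$.
\end{lemma}

\begin{proof}
For each $e$, translate the braids of direction $e$, keeping them disjoint, until the cable between the cuts $c,c'$ occupies the former position of the cable between $c-\delta_e,c'-\delta_e$. By (F1), the fence changes by moves. Each step takes place in a vertical strip. The white vertices on a vertical line outside this strip keep their levels and their vectors, and they include a vertex at each cut level. By Proposition~\ref{prop:inv} and Lemma~\ref{lem:flag}, each $M_{e,c}$ is preserved, provided that we carry the level functions along.

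At the end, we have the original curves, with level functions $h_e+\delta_e$. Their sum is still $h$, so the fence is again $\Gamma$. Returning to the level functions $h_e$ gives the claim.
\end{proof}

The next argument is a version of the bulge chasing used in the LR and QR algorithms.

\begin{lemma}\label{lem:chase}
Weights on $\Gamma$ whose spectral transforms differ only in the gluing give equivalent networks.
\end{lemma}

\begin{proof}
Let $S$ be an $e$-strand of class $d\eb$ with $d\geq2$, and put $\gamma:=\sigma_1\cdots\sigma_{d-1}$. We may assume that these crossings occur next to each other. Choose a vertical line immediately before them, and take all base vertices on lifts of this line. (Changing a base vertex only multiplies its gluing vector by a power of $u$.)

The black vertex of $\sigma_1$ has three neighbors: $w_S$ behind it, a vertex $w'\in Q_{1,1}$ ahead of it, and a vertex $w''$ across the self-crossing edge. Write its relation as $\psi_{w'}=a\psi_{w_S}+a'\psi_{w''}$. Split the self-crossing edge into parallel edges carrying the fractions $s$ and $1-s$ of its weight. By (F3), this replaces $\sigma_1$ with $\sigma_1\sigma_1$. The new white vertex $w_*$ between the two crossings has vector
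\[
\psi_{w_*}=a\psi_{w_S}+sa'\psi_{w''}=(1-s)a\psi_{w_S}+s\psi_{w'}.
\]
On $D_S$, the section $\psi_{w'}$ is a nonzero multiple of $uv_S$. So $\psi_{w_*}$ restricts to a multiple of $(1+ru)v_S$, where $r$ runs through $\R_{>0}$ or through $\R_{<0}$ as $s$ runs through $(0,1)$.

Let the vertical line pass through $w_*$. Starting from the line, the braid now reads $\gamma\sigma_1$. Slide the last letter back along the braid until it meets $\gamma$, and use $\gamma\sigma_1=\sigma_2\gamma$. Push $\sigma_2$ back through the line by an isotopy, so that the braid reads $\gamma\sigma_2$. Continue in this way until it reads $\gamma\sigma_{d-1}$, and merge the last two letters by (F3). By (F1), these steps form an equivalence from $\Gamma$ to itself.

All moves took place away from the line. The only crossings pushed through it were $\sigma_2,\dots,\sigma_{d-1}$, and they replace only the white vertices of the line in positions $2,\dots,d-1$ of the braid of $S$. Thus, $w_*$ survives and is the new base vertex of $S$. The other base vertices, and vertices at all cut levels, survive as well. By Proposition~\ref{prop:inv} and Lemma~\ref{lem:flag}, the only change in the spectral transform is $v_S\mapsto(1+ru)v_S$.

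The new vector alternates for every $r$ in our half-line. By Lemma~\ref{lem:mono}, this forces the half-line to be the one with $ru>0$ on $D_S$. Gluing vectors on $D_S$ form a torsor for the connected group $\R_{>0}^d/\R_{>0}$. Products of $d-1$ factors $1+ru$ fill a subset with nonempty interior, so these factors generate the group.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:equiv}}

Equivalent networks have isomorphic flagged modules by Proposition~\ref{prop:inv}. Every network is equivalent to a move-reduced one, so by Theorem~\ref{thm:param} its flagged module comes from a spectral datum. Conversely, every spectral datum has a type and admits a gluing, so it comes from a network.

Suppose that two networks have isomorphic flagged modules. We may assume that they are move-reduced. Their spectral data agree up to rotations, so the graphs have the same type. By~\cite[Theorem~1.9]{GG}, we may assume that both graphs are the same standard fence. The rotations relating the two data replace $L_{(c_e)}$ with some $L_{(c_e+\delta_e)}$. Comparing the degrees of the divisors $D_{e,i}$ gives $C_e+\delta_e=C_e$, and comparing Euler characteristics gives $\sum_e\delta_e=0$. By Lemma~\ref{lem:slide}, we can make the two spectral data equal, and Lemma~\ref{lem:chase} finishes the proof. \qed

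\section{Degenerations}\label{sec:order}

A sequence of moves and reductions taking a graph $\Gamma$ to a move-reduced graph $\Gamma_0$ is surjective on positive weights modulo gauge. By Theorems~\ref{thm:param} and~\ref{thm:equiv}, the weights on $\Gamma$ therefore map onto $\Gc_\tau$, where $\tau$ is the type of $\Gamma_0$. This proves the first two assertions of Theorem~\ref{thm:order}. We call $\tau$ the \emph{type} of $\Gamma$, and write $\tau\to\tau'$ for condition (2) of that theorem. This relation is transitive.

\subsection{Deleting edges}

\begin{lemma}\label{lem:nec}
If a graph $\Gamma'$ of type $\tau'$ is obtained from a graph $\Gamma$ of type $\tau$ by deleting edges, then $\tau'\leq\tau$.
\end{lemma}

\begin{proof}
Matchings of $\Gamma'$ are matchings of $\Gamma$, so $N'\subset N$. Let a side $e'$ of $N'$ lie in a side $e$ of $N$. Represent the successive members of the flag of $\Gamma$ at $e$ by tight sets $X_i$, $i\in\Z$, with $X_{i-m_e}=yX_i$. Replacing $X_i$ with $\bigcup_{j\leq i}X_j$, we may assume that they are nested. By Lemma~\ref{lem:tight}, they are tight for $\Gamma'$, and the dimensions of the successive quotients do not increase. The flag of $\Gamma'$ is a chain containing their spans. Hence $(\alpha')^{e'}\preceq\alpha^e$.

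If $N'=N$, the dimensions are unchanged, since they sum to $|e|$ over a period. The Euler characteristics are also unchanged, by~\eqref{eq:chi}. So $C_e\subset C'_e$ for all $e$.
\end{proof}

\subsection{Removing a vertex of the polygon}

Let $p$ be a vertex of $N$, with incoming side $e_1$ and outgoing side $e_2$. Let $N_1$ be the convex hull of the other lattice points of $N$, and assume that it has positive area. Put $a:=\eb_1$ and $b:=\eb_2$. The \emph{new sides} of $N_1$ form a convex chain with vertices $p_0=p-a,p_1,\dots,p_r=p+b$. Their directions lie strictly between $a$ and $b$.

\begin{lemma}\label{lem:corner}
Let $\tau$ have polygon $N$. Decrease one part of $\alpha^{e_1}$ and one part of $\alpha^{e_2}$ by one, keep the other cyclic compositions, and give each new side a single part. Then $\tau\to\tau_1$ for every type $\tau_1$ with polygon $N_1$ and these cyclic compositions.
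\end{lemma}

\begin{proof}
Choose coordinates in which $a$ and $b$ point to the right and no side is vertical. Start from a standard arrangement of type $\tau$. Smoothing $\sigma_1$ in the two chosen braids, if necessary, splits off closed geodesics of classes $a$ and $b$. Smooth one of their crossings. We get a closed curve that follows $a$ and then $b$.

Let $\rho$ be the graph of a strictly convex $C^1$ function whose only lattice points are its two ends. Let $[\rho]$ be its image in $\T$, with the corner at the ends rounded. By strict convexity, $[\rho]$ has no self-tangencies. Call such an arc from $p_j$ to $p_r$ \emph{admissible} if its interior lies strictly below the chain, and its slopes lie strictly between those of $p_j-p_{j-1}$ and $b$. For $j=0$, we use $a$ in place of $p_j-p_{j-1}$. These conditions place the interior of the arc between the chain and the broken line $p_0\,p\,p_r$, where there are no lattice points. After a small perturbation, our curve is a translate of $[\rho]$ for an admissible arc starting at $p_0$.

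Suppose that we have produced braids for the first $j$ new sides, together with $[\rho]$ for an admissible arc starting at $p_j$, where $j<r-1$. Deform $\rho$ linearly toward an arc $\rho'$ satisfying the same conditions, except that it touches the chain at $p_{j+1}$. Just before the end, the arc passes right below $p_{j+1}$, so a branch of $[\rho]$ cuts a small bigon off the rounded corner. Smooth one vertex of this bigon. The result is $[\rho_1]\cup[\rho_2]$, where $\rho_1,\rho_2$ are the parts of $\rho'$ before and after $p_{j+1}$. The arc $\rho_2$ is admissible. Flatten $\rho_1$ toward its chord. If the chord has integer length $d$, then $[\rho_1]$ becomes a thin closed braid on $d$ strands. It has $d-1$ crossings, since $\rho_1$ meets its translate by $i$ primitive steps along the chord exactly once for each $0<i<d$. When $j=r-1$, we flatten $\rho$ itself.

Throughout this process, the curve being deformed has no slope in common with any other right-moving curve, provided that the braids are thin enough. So (F1) and (F2) apply. The final fence is move-reduced by~\cite[Theorem~2.14]{GG}, and it has the required cyclic compositions.

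It remains to obtain every modular invariant. Write $h$ as the sum of level functions for the untouched braids and a level function $h_{ab}$ for the two geodesics. The process turns $h_{ab}$ into the sum of level functions for the new sides. Translation by $t:=b/\det(a,b)$ preserves both geodesics and changes $h_{ab}$ by one. Perform the same process translated by $nt$, for $n\in\Z$, leaving the untouched braids in place. The cuts of the old sides are as before, and those of the new sides are shifted by a total of $\pm n$. Thus, every value of $\mu$ occurs.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:order}}

(1) $\Longrightarrow$ (2): In case (i) of Definition~\ref{dfn:order}, take a standard arrangement of type $\tau$ and smooth the self-crossings separating $e$-regions of levels in $C'_e\setminus C_e$.

In case (ii), we use induction on the number of lattice points in $N\setminus N'$. Choose a vertex $p$ of $N$ outside $N'$, so that $N'\subset N_1$. If $e_1$ contains a side $e'$ of $N'$, then $|e'|<|e_1|$. So we can decrease a part of $\alpha^{e_1}$ by one while keeping the result $\succeq(\alpha')^{e'}$. If there is no such side, decrease any part. Do the same for $e_2$. The single part on a new side imposes no restriction on the sides contained in it. Therefore, if $N'\neq N_1$, every type $\tau_1$ in Lemma~\ref{lem:corner} satisfies $\tau'\leq\tau_1$ by (ii). If $N'=N_1$, then removing suitable cuts from $\tau'$ gives such a type $\tau_1$, and $\tau'\leq\tau_1$ by (i). In both cases, $\tau\to\tau_1\to\tau'$.

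(2) $\Longrightarrow$ (3): By transitivity, it suffices to consider a graph $\Gamma'$ of type $\tau'$ obtained by deleting edges from a graph $\Gamma$ of type $\tau$. Every point of $\Gc_{\tau'}$ is represented by positive weights on $\Gamma'$, and these are limits of positive weights on $\Gamma$.

(3) $\Longrightarrow$ (4): The stratum $\Gc_{\tau'}$ is nonempty.

(4) $\Longrightarrow$ (1): Let $U$ be the union of the strata of types $\leq\tau$. For any graph, whether a system of nonnegative weights maps to $U$ depends only on its support. By Lemma~\ref{lem:nec}, this property persists when the support shrinks. So the preimage of $U$ is closed for every graph. Thus, $U$ is closed and contains the closure of $\Gc_\tau$. \qed

\end{document}
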